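\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\Lip{\mathrm{Lip}}
\def\Var{\mathrm{Var}}
\def\Ent{\mathrm{Ent}}
\def\dist{\mathrm{dist}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\W{\mathcal{W}}
\def\T{\mathbf{T}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\Ut{\widetilde{U}}

\title{Transport inequalities for chaos plus Gaussian noise in dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time series obtained by adding Gaussian noise of amplitude $\eps$ to the orbits of a chaotic system. The known exponential concentration inequality for such series is the case $s=1$ of a scale of transport inequalities whose case $s=2$ is Talagrand's inequality. For mixing Young towers with exponential tails, such as H\'enon attractors with Benedicks--Carleson parameters, we prove the inequality with $s=\min\{2,1+c\eps^2\}$, uniformly in the length of the series. Up to the value of $c$, this exponent is optimal in the class. For uniformly hyperbolic systems we obtain a uniform logarithmic Sobolev inequality at every noise level. We give applications to auto-covariances, the empirical measure and the correlation sum.
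\end{abstract}
\maketitle

\section{Introduction}

Measurements of a chaotic system come with errors. A standard model adds an independent random term to each recorded value and leaves the dynamics untouched. Given $n$ such measurements, one wants to bound the fluctuations of a statistic $K(y_0,\dots,y_{n-1})$. For bounded noise, Maldonado \cite{Mal} showed that the inequality
\begin{equation}\label{old}
\log\ee\, e^{K-\ee K}\le C\sum_{i=0}^{n-1}\Lip_i(K)^2
\end{equation}
passes from the orbits to the measurements, and so does its analogue for moments. Here $\Lip_i(K)$ is the Lipschitz constant in the $i$-th variable. By the work of Chazottes and Gou\"ezel \cite{ChGo}, this gives \eqref{old} for Young towers with exponential tails.

We show that a Gaussian component in the noise makes the measurements satisfy a stronger inequality, which the orbits themselves need not satisfy. For any amplitude $\eps>0$, the suprema $\Lip_i(K)$ in the variance bound can be replaced by $L^r$ norms of the partial derivatives, with $r=\max\{2,1+1/(c\eps^2)\}$. Above a threshold that does not depend on $n$, the sum in \eqref{old} can be replaced by the square of the Euclidean Lipschitz constant of $K$, which may be $n$ times smaller. For uniformly hyperbolic systems no threshold is needed. For general towers it is needed, and $r$ must be of order $\eps^{-2}$ for small $\eps$.

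Later work has extended \eqref{old} to slower mixing \cite{GM,CDM}, to heteroscedastic noise \cite{LMTV} and to finitary codings \cite{CGT}, always with one worst-case constant for each coordinate. Samson \cite{Sam} obtained Euclidean bounds for convex functions of uniformly mixing sequences. For Gaussian convolutions of a measure carried by a ball of radius $R$, logarithmic Sobolev inequalities were proved in \cite{Zim,BGMZ,CCN}. The constant of \cite{CCN} contains the factor $e^{4R^2/\eps^2}$, and for an orbit $R^2$ is of order $n$. Closest to our uniformly hyperbolic result, Genovese, Mikulincer and Piana \cite{GMP} transfer a modified logarithmic Sobolev inequality from an Ising measure to an associated Gaussian mixture. To our knowledge, no inequality of the kind proved here was known for non-uniformly hyperbolic systems. The mechanism is the overlap of the noisy versions of homoclinic orbits, which Lalley \cite{Lal} identified as the obstruction to removing Gaussian noise.

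Section 2 describes the systems, the noise and the inequalities. Section 3 contains the main theorems and the examples showing their optimality. In Section 4 we return to three estimators considered in \cite{Mal}.

\section{Generalities}

\subsection{Dynamical systems as stochastic processes}

Let $X$ be a compact metric space, $T:X\to X$ a measurable map and $\mu$ an invariant probability measure. The system is observed through a H\"older map $\varphi:X\to\rr^d$, for instance the identity if $X\subset\rr^d$. The initial point $x$ has law $\mu$.

We use Young towers in the following form. Let $\mathcal A$ be a countable probability space and let $h:\mathcal A\to\{1,2,\dots\}$ be integrable. A \emph{tiling} is a partition of $\zz$ into intervals, called tiles, where each tile has a label $a\in\mathcal A$ and length $h(a)$. The left endpoints of the tiles are the \emph{renewals}. Let $\mathbb Q$ be the stationary law on tilings with independent, identically distributed labels, except that the tile covering $0$ is biased by its length.

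\begin{defi}\label{tower}
The system is \emph{modeled by a Young tower} if a map $\pi$ from tilings to $X$ carries $\mathbb Q$ to $\mu$, carries translation to $T$ almost surely, and has the following property for some $D_0>0$ and $\theta_0<1$. If $\omega$ and $\omega'$ share the tile covering $0$ and $N-1$ tiles on each side of it, then $\dist(\pi\omega,\pi\omega')\le D_0\theta_0^N$. The tower has \emph{exponential tails} if $h$ has an exponential moment.
\end{defi}

Non-uniformly hyperbolic maps in the sense of Young \cite{Y}, with a return time having an exponential moment, admit such a model with exponential tails. This is \cite[Theorem 2.4]{CDKM}; see \cite[Theorem 3.4]{Kor} for non-uniformly expanding maps. In these references $\pi$ is defined almost everywhere, and we extend it by continuity.

\begin{defi}
The system is \emph{uniformly hyperbolic} if it is a H\"older factor of a topologically mixing two-sided subshift of finite type, equipped with the Gibbs measure of a H\"older potential.
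\end{defi}

\subsection{Observational noise}

The \emph{observed system} is
\[
y_i=\varphi(T^ix)+\zeta_i+\eps\xi_i,\qquad i\ge0 .
\]
The $\xi_i$ are standard Gaussian vectors in $\rr^d$. The $\zeta_i$ are identically distributed with $|\zeta_i|\le1$, and may be zero. All these variables and $x$ are independent. We call $\varphi(T^ix)+\zeta_i$ the \emph{signal}, and write $P_n$ for the law of $(y_0,\dots,y_{n-1})$. For $\eps=0$ this is the model of \cite{Mal} with noise of amplitude at most one.

\subsection{Examples}

\begin{ex}
Mixing Axiom A attractors with their SRB measures are uniformly hyperbolic \cite{Bow}. Smale's solenoid is one of them. The doubling map with Lebesgue measure is also uniformly hyperbolic in our sense.
\end{ex}

\begin{ex}
H\'enon attractors with Benedicks--Carleson parameters \cite{BY} are modeled by Young towers with exponential tails. So are the piecewise hyperbolic maps of \cite{Y}, including Lozi maps.
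\end{ex}

\subsection{Concentration inequalities}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_s$ for the $L^s$ norm of a random variable and $H(\nu|P)$ for relative entropy. For $1\le s\le2$ and probability measures $P,\nu$ on $(\rr^d)^n$, put
\[
\W_s(\nu,P)^2=\inf\sum_{i=0}^{n-1}\|Y_i-Y_i'\|_s^2 ,
\]
the infimum being over all couplings of $Y\sim P$ and $Y'\sim\nu$. By gluing couplings, $\W_s$ satisfies the triangle inequality. By tightness and Fatou's lemma, the infimum is attained and $\W_s$ is lower semicontinuous under weak convergence. It increases with $s$, and $\W_2$ is the quadratic Wasserstein distance.

\begin{defi}
The measure $P$ satisfies $\T_s(A)$ if $\W_s(\nu,P)^2\le A\,H(\nu|P)$ for every $\nu$.
\end{defi}

Thus $\T_2$ is Talagrand's inequality. A Gaussian measure with covariance $\eps^2\mathrm{Id}$ satisfies $\T_2(2\eps^2)$ \cite{Tal}. The next proposition follows the usual arguments of \cite{Mar,BG,OV}. We write $\nabla_i$ for the gradient in $y_i$.

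\begin{prop}\label{conseq}
Suppose that $P$ has finite second moments and satisfies $\T_s(A)$. Let $r=s/(s-1)$, and take all norms and expectations under $P$.
\begin{enumerate}
\item[(i)] If $K$ is integrable and $K(y')-K(y)\le\sum_iL_i(y)|y_i'-y_i|$ for all $y,y'$, then
\[
\log\ee\,e^{K-\ee K}\le\frac A4\sum_i\|L_i\|_r^2 .
\]
\item[(ii)] If $|K(y')-K(y)|\le L\big(\sum_i|y_i'-y_i|^s\big)^{1/s}$ for all $y,y'$, then
\[
\log\ee\,e^{K-\ee K}\le\frac A4\,L^2n^{2/s-1}.
\]
\item[(iii)] If $s>1$ and $K$ is bounded with bounded first and second derivatives, then
\begin{equation}\label{var}
\Var(K)\le\frac A2\sum_i\|\nabla_iK\|_r^2 .
\end{equation}
If $P$ has a density, this holds for all bounded Lipschitz $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an optimal coupling. H\"older's inequality gives $\ee_\nu K-\ee K\le\sigma\W_s(\nu,P)$, with $\sigma^2=\sum_i\|L_i\|_r^2$ in (i) and $\sigma^2=L^2n^{2/s-1}$ in (ii). Hence
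\[
\log\ee\,e^{K-\ee K}=\sup_\nu\big\{\ee_\nu K-\ee K-H(\nu|P)\big\}\le A\sigma^2/4 .
\]
For (iii), center $K$ and let $\nu=(1+\delta K)P$, so that $H(\nu|P)\sim\delta^2\Var(K)/2$ as $\delta\downarrow0$. The first-order Taylor remainder of $K$ is at most a multiple of $\min\{|Y'-Y|,|Y'-Y|^2\}\le|Y'-Y|^s$, whose mean is $O(\delta^s)=o(\delta)$. Therefore
\[
\delta\,\Var(K)=\ee_\nu K\le\Big(\sum_i\|\nabla_iK\|_r^2\Big)^{1/2}\sqrt{A\,H(\nu|P)}+o(\delta),
\]
which gives \eqref{var}. The last assertion follows by mollification and dominated convergence.
\end{proof}

Taking $L_i=\Lip_i(K)$ in (i) shows that $\T_1$ implies \eqref{old}. The converse, which we do not use, follows from \cite{BG} and the minimax theorem; compare \cite{CCR}. So \eqref{old} is the bottom of the scale.

\section{Main theorems \& corollary}

In the proofs, $C$ and $c'$ denote positive constants that depend only on the system and on $\varphi$. Their values may change from line to line.

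\subsection{Young towers}

\begin{thm}\label{main}
Let $(X,T,\mu)$ be mixing and modeled by a Young tower with exponential tails. There are $c,C>0$, depending only on the system and on $\varphi$, such that for all $\eps\ge0$, all $n\ge1$ and all $\nu$,
\begin{equation}\label{maineq}
\W_s(\nu,P_n)^2\le(2\eps^2+C)\,H(\nu|P_n),\qquad s=\min\{2,\,1+c\eps^2\}.
\end{equation}
In particular, $P_n$ satisfies Talagrand's inequality uniformly in $n$ when $\eps^2\ge1/c$.
\end{thm}

\begin{rem}
At $\eps=0$ we recover the exponential inequalities of \cite{ChGo,Mal} for these systems. For every $\eps>0$ we have $s>1$. Unlike \cite{Mal}, we use the tower itself and not only the inequality \eqref{old} for its orbits.
\end{rem}

The proof needs two lemmas. The first writes the signal as a function of independent variables. Thinning a renewal process for this purpose is an idea of Angel and Spinka \cite{AS}. We use a filling scheme, as in \cite{Ros}, to make the retained points exactly independent.

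For a sequence $u=(u_k)_{k\in\zz}$ in $\{0,1\}\times[0,1]$, call $k$ a \emph{mark} if the first component of $u_k$ is $1$. Let $N_u(j,k)$ be the number of marks strictly between $j$ and $k$.

\begin{lemma}\label{coding}
There are an integer $m\ge1$, constants $p,\theta\in(0,1)$ and $D>0$, and bounded measurable maps $\Psi_k$ with values in $(\rr^d)^m$, defined on sequences with infinitely many marks in both directions, with the following properties.

Let $U_k=(B_k,V_k)$ be independent with law $\lambda=\mathrm{Bernoulli}(p)\otimes\mathrm{Uniform}[0,1]$. Then $(\Psi_k(U))_{k\ge0}$ has the law of the signal cut into blocks of length $m$. Moreover,
\begin{equation}\label{contract}
|\Psi_k(u)-\Psi_k(u')|\le D\sup_{j:\,u_j\ne u_j'}\theta^{N_u(j,k)} .
\end{equation}
The constants do not depend on the law of $\zeta_0$.
\end{lemma}

\begin{proof}
Discard the labels of probability zero, and let $g$ be the greatest common divisor of the values of $h$. Let $\mathbb Q_0$ be $\mathbb Q$ conditioned on the renewals lying in $g\zz$. The measure $\pi_*\mathbb Q_0$ is $T^g$-invariant and absolutely continuous with respect to $\mu$. By mixing it equals $\mu$, so we may use $\mathbb Q_0$ in place of $\mathbb Q$.

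Start a tiling with a renewal at $0$, and let $v_l$ be the probability of a renewal at $lm$. Put $v=g/\ee h$, $p=v/8$, $q=1-p$ and $w_l=pq^{l-1}$. By Kendall's theorem \cite[Theorem 15.1.1]{MT}, renewal probabilities converge to $v$ exponentially fast along $g\zz$. Taking for $m$ a large multiple of $g$, we get $|v_l-v|\le p^l$ for all $l\ge0$. Since $p/q\le v/7\le1/7$,
\[
v_l-\sum_{i=1}^lw_iv_{l-i}\ \ge\ vq^l-p^l-pq^{l-1}\sum_{i\ge0}(p/q)^i\ \ge\ q^l\Big(v-\frac v7-\frac v6\Big)>0\qquad(l\ge1).
\]
As $v_0=1$, this says that $c_l:=v_l-\sum_{1\le i<l}w_iv_{l-i}$ exceeds $w_l$.

If $lm$ is a renewal and we have not yet stopped, stop there with probability $w_l/c_l$. By induction and the Markov property, $c_l$ is the probability of a renewal at $lm$ with no earlier stop. Hence we stop at $lm$ with probability $w_l$. Restart the procedure after each stop. The stops then form a Bernoulli($p$) process on the positive multiples of $m$. Given the stops, the strings of tiles between them are independent, with laws depending only on their lengths.

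Given $u$ and consecutive marks $k<k'$, tile $[km,k'm)$ by a string with the corresponding law, generated from the second component of $u_k$. For $u=U$, this tiling is the local limit of the previous one seen from time $lm$ as $l\to\infty$. By the renewal theorem its law is $\mathbb Q_0$. Apply $\varphi\circ\pi$ to its translates, and add to block $k$ the variables $\zeta_i$, generated from an independent part of $V_k$. This defines $\Psi_k$.

Suppose that $u$ and $u'$ agree on an interval containing $k$ and at least $N\ge1$ marks on each side of $k$. The two tilings then share all tiles meeting block $k$ and at least $N-1$ more tiles on each side. Definition \ref{tower} and the H\"older continuity of $\varphi$ give \eqref{contract}. If the supremum in \eqref{contract} equals $1$, use the boundedness of $\Psi_k$.
\end{proof}

The second lemma is a coordinatewise version of the comparison between Wasserstein distances and negative Sobolev norms \cite{Pey,LZ}. For a positive density $\rho$ and a scalar or vector function $J$, put
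\[
[J]_\rho=\Big(\int|J|^s\rho^{1-s}\,\dd y\Big)^{1/s}.
\]
This is a norm in $J$, and $[J]_\rho^s$ is jointly convex in $(J,\rho)$.

\begin{lemma}\label{flux}
Let $\rho,\rho'$ be smooth positive probability densities, and let $J$ be a smooth integrable vector field with $\rho-\rho'=\operatorname{div}J$. There is one coupling of $Y\sim\rho$ and $Y'\sim\rho'$ such that, for every block $k$ of coordinates,
\[
\|Y_k-Y_k'\|_s\le s\,[J_k]_\rho .
\]
\end{lemma}

\begin{proof}
The densities $\rho_t=(1-t)\rho+t\rho'$ solve the continuity equation with velocity $J/\rho_t$. This field is smooth, and $\int|J/\rho_t|\rho_t=\int|J|<\infty$. By \cite[Proposition 8.1.8]{AGS}, its flow $Y(t)$ started from $Y(0)\sim\rho$ exists almost surely on $[0,1]$, and $Y(t)\sim\rho_t$. Since $\rho_t\ge(1-t)\rho$,
\[
\|Y_k(1)-Y_k(0)\|_s\le\int_0^1[J_k]_{\rho_t}\,\dd t\le[J_k]_\rho\int_0^1(1-t)^{1/s-1}\dd t=s\,[J_k]_\rho .\qedhere
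\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat $\eps>0$. The case $\eps=0$ follows by convolving $\nu$ and $P_n$ with a small Gaussian, which does not increase relative entropy, and using lower semicontinuity.

Write $\Psi(u)\in(\rr^d)^n$ for the first $n$ values of the signal and $\gamma$ for the density of $\eps\xi$, where $\xi=(\xi_0,\dots,\xi_{n-1})$. From now on a subscript $k$ refers to the coordinates in block $k$.

\smallskip
\emph{Step 0: preliminaries.}
Replace $U_k$ by a fixed marked value for all $k$ outside a finite interval. As the interval grows, $\Psi(U)$ converges almost surely by \eqref{contract}. The density of $\Psi(U)+\eps\xi$ therefore converges locally uniformly to that of $P_n$. A bound that is uniform in the interval passes to the limit for compactly supported $\nu$, and then for all $\nu$ by conditioning on large balls. After relabeling, we may thus assume that only $U_1,\dots,U_M$ are random and that all other indices are marks. Let $P$ be the resulting law of $\Psi(U)+\eps\xi$.

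Put $\beta=p/20$. Call $a$ \emph{left-regular} if $(a-l,a]$ contains at least $\beta l$ marks for every $l\ge1$. Call $b$ \emph{right-regular} if the same holds for $[b,b+l)$. In particular $0$ is left-regular and $M+1$ is right-regular. We use two facts.

\begin{enumerate}
\item[(R1)] If $a$ is left-regular and no point of $(a,a+l]$ is, where $l\ge1$, then $(a,a+l]$ contains fewer than $\beta l$ marks. The symmetric statement holds on the right.
\item[(R2)] Fix a sequence outside $(a,b)$, with $a$ left-regular and $b$ right-regular. Any two values of $\Psi$ obtained by filling in $(a,b)$ differ in block $k$ by at most $D\theta^{\beta\,\dist(k,[a,b])}$. Hence these values form a set of squared diameter at most $C_1(b-a)$, where $C_1$ depends only on $D,\theta,\beta$.
\end{enumerate}
For (R1), note that the left-regular points are the weak records of the walk with increments $B_k-\beta$. Fact (R2) is immediate from \eqref{contract}.

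\smallskip
\emph{Step 1: separating the noise.}
Let $H(\nu|P)<\infty$. Tilt the joint law of $(U,\Psi(U)+\eps\xi)$ by the density $\dd\nu/\dd P$ evaluated at the second component, and call the resulting pair $(U',Y')$. By the chain rule, $H(\nu|P)=H_1+H_2$. Here $H_1$ is the entropy of the law of $U'$ relative to $\lambda^{\otimes M}$, and $H_2$ is the mean entropy of the law of $Y'$ given $U'$ relative to $\gamma(\cdot-\Psi(U'))$.

Let $\nu'$ be the law of $\Psi(U')+\eps\xi$ with $\xi$ independent of $U'$. Talagrand's Gaussian inequality, applied conditionally on $U'$, gives
\begin{equation}\label{step1}
\W_s(\nu,\nu')^2\le\W_2(\nu,\nu')^2\le2\eps^2H_2 .
\end{equation}
It remains to show that $\W_s(\nu',P)^2\le CH_1$. Let $\eta_j$ be the entropy of the law of $U'_j$ given $U'_{<j}$ relative to $\lambda$, so that $\sum_j\ee\eta_j=H_1$.

\smallskip
\emph{Step 2: restoring the marks.}
The sequence $U'$ may have long stretches with few marks. We modify it, but only where the entropy pays for the length of the stretch. Let $\D$ be the set of $j\in[1,M]$ such that $\pp(B_j'=1\,|\,U'_{<j})<p/2$. By Pinsker's inequality, $\eta_j\ge p^2/2$ when $j\in\D$. Hence
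\begin{equation}\label{Dsize}
\ee|\D|\le2H_1/p^2 .
\end{equation}

Let $U''$ be a copy of $U$ independent of $U'$, and let $\F_j=\sigma(U'_i,U''_i:i\le j)$. Define a sequence $\Ut$ and a set $\I\subset\D$ recursively. Let $a_j$ be the last left-regular point of $\Ut$ strictly before $j$, and declare
\[
j\in\I\quad\Longleftrightarrow\quad j\in\D\ \text{ and }\ |\D\cap(a_j,j]|>(j-a_j)/2 .
\]
Set $\Ut_j=U_j''$ if $j\in\I$, and $\Ut_j=U_j'$ otherwise. The variable $a_j$ and the events $\{j\in\D\}$, $\{j\in\I\}$ are $\F_{j-1}$-measurable. We claim that
\begin{align}
&\pp(a_j=a\,|\,\F_a)\le e^{-2\beta(j-1-a)}\qquad(0\le a<j\le M),\label{tail}\\
&\ee|\Psi(\Ut)-\Psi(U')|^2\le CH_1.\label{cost}
\end{align}

Call $i$ \emph{safe} if $i\notin\D\setminus\I$. At a safe time, the conditional probability of a mark in $\Ut$ is at least $p/2$. Since $1-\frac p2(1-e^{-1})\le e^{-6\beta}$, the process
\[
\exp\sum_{i=a+1}^t\big(6\beta\,\mathbf 1_{\{i\text{ safe}\}}-\widetilde B_i\big),\qquad t\ge a,
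\]
is a supermartingale. Let $l=j-1-a\ge1$ and suppose $a_j=a$. If $t$ is the last unsafe time in $(a,j)$, then $a_t=a$ and $|\D\cap(a,t]|\le(t-a)/2$. So at least $l/2$ times in $(a,j)$ are safe. By (R1) this interval has fewer than $\beta l$ marks. The supermartingale is therefore at least $e^{2\beta l}$ at time $j-1$, which proves \eqref{tail}.

To prove \eqref{cost}, write $N=N_{\Ut}$. By \eqref{contract},
\[
|\Psi(\Ut)-\Psi(U')|^2\le D^2\sum_k\max_{j\in\I,\,j\ge k}\theta^{2N(j,k)}+D^2\sum_k\max_{j\in\I,\,j<k}\theta^{2N(j,k)} .
\]
In the first sum, group the points $j\in\I$ by the value $a=a_j$, and let $j^*$ be the largest point of a group. The contribution of that group is at most
\[
(j^*-a)+\sum_{k\le a}\theta^{2\beta(a-k)}\le2|\D\cap(a,j^*]|+C .
\]
The intervals $(a,j^*]$ are disjoint and each meets $\D$. So the first sum is at most $C|\D|$.

In the second sum, the indices $k\in\D$ contribute at most $|\D|$. For $j\in\I$, let $k_1<k_2<\cdots$ be the times after $j$ that are not in $\D$. They are predictable, and each is a mark with conditional probability at least $p/2$. Therefore
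\[
\ee\Big[\sum_{l\ge1}\theta^{2N(j,k_l)}\Big|\F_j\Big]\le\sum_{l\ge1}\Big(1-\frac p2(1-\theta^2)\Big)^{l-1}\le C .
\]
The second sum thus has mean at most $C\,\ee|\D|$, and \eqref{Dsize} gives \eqref{cost}.

\smallskip
\emph{Step 3: changing one variable at a time.}
Take $U$ independent of $\F_M$. Let $\rho_j$ be the density of $\Psi(\Ut_{\le j},U_{>j})+\eps\xi$. Then $\rho_0$ is the density of $P$. Using the same noise on both sides, \eqref{cost} gives
\begin{equation}\label{step2}
\W_s(\nu',\rho_M)^2\le CH_1 .
\end{equation}

Fix $j\in[1,M]$. Let $\tau_j$ be the total variation distance between $\lambda$ and the law of $\Ut_j$ given $\F_{j-1}$. By Pinsker's inequality, $\tau_j^2\le\eta_j/2$. As in Marton's coupling \cite{Mar}, choose $\widehat U_j$ with conditional law $\lambda$ given $\F_{j-1}$ and with $\pp(\widehat U_j\ne\Ut_j\,|\,\F_{j-1})=\tau_j$. We do this independently of $U$. Put
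\[
Z=\Psi(\Ut_{<j},\widehat U_j,U_{>j}),\qquad\Delta=\Psi(\Ut_{\le j},U_{>j})-Z,
\]
\[
J(y)=\ee\Big[\Delta\int_0^1\gamma(y-Z-t\Delta)\,\dd t\Big].
\]
Then $J$ is smooth and integrable, and $\rho_{j-1}-\rho_j=\operatorname{div}J$.

Let $b_j$ be the first right-regular point of $U$ strictly after $j$. Write $J=\sum_{a<j<b}J^{ab}$, where $J^{ab}$ is obtained by inserting in the expectation the indicator of
\[
E=\{a_j=a,\ b_j=b,\ \widehat U_j\ne\Ut_j\}.
\]
Fix $a$ and $b$, and let $\G=\F_a\vee\sigma(U_k:k\ge b)$. Conditioning on $\G$ averages over the stretch $(a,b)$, and lets us use the rarity of long stretches.

By (R1) and the exponential bound of Step 2, now with all times safe, we have $\pp(b_j=b\,|\,U_{\ge b})\le e^{-2\beta(b-j-1)}$. Independence, the conditional Cauchy--Schwarz inequality and \eqref{tail} give
\[
\pp(E|\G)=\ee\big[\tau_j\mathbf 1_{\{a_j=a\}}\big|\F_a\big]\,\pp(b_j=b\,|\,U_{\ge b})\le\ee[\tau_j^2|\F_a]^{1/2}e^{-\beta(b-a-2)} .
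\]
Since $s\le2$, it follows that
\begin{equation}\label{rare}
\|\pp(E|\G)\|_s\le\|\tau_j\|_2\,e^{-\beta(b-a-2)} .
\end{equation}

Let $\rho^\G(y)=\ee[\gamma(y-Z)|\G]$, and let $J^\G$ be the conditional version of $J^{ab}$. Where $\pp(E|\G)>0$, the points $a$ and $b$ are regular. By (R2), $Z$ and $Z+\Delta$ then lie in a convex set $S$, determined by $\G$, of squared diameter at most $C_1(b-a)$. A Gaussian computation gives
\begin{equation}\label{renyi}
\int\gamma(y-z)^s\gamma(y-z')^{1-s}\,\dd y=\exp\frac{s(s-1)|z-z'|^2}{2\eps^2}.
\end{equation}
Set $c=\beta/C_1$. By Jensen's inequality for $t\mapsto t^{1-s}$ and the bound $s-1\le c\eps^2$, every $z\in S$ satisfies
\[
[\gamma(\cdot-z)]_{\rho^\G}\le\exp\frac{(s-1)C_1(b-a)}{2\eps^2}\le e^{\beta(b-a)/2}.
\]
Minkowski's inequality and (R2) now yield
\[
[J^\G_k]_{\rho^\G}\le\pp(E|\G)\,D\,\theta^{\beta\,\dist(k,[a,b])}\,e^{\beta(b-a)/2}.
\]
We have $\ee J^\G=J^{ab}$ and $\ee\rho^\G=\rho_{j-1}$. Joint convexity and \eqref{rare} therefore give
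\[
[J_k^{ab}]_{\rho_{j-1}}\le C\|\tau_j\|_2\,\theta^{\beta\,\dist(k,[a,b])}\,e^{-\beta(b-a)/2}.
\]
Sum over $a<j<b$, using $|k-j|\le\dist(k,[a,b])+b-a$. We obtain
\[
[J_k]_{\rho_{j-1}}\le C\,\|\tau_j\|_2\,e^{-c'|k-j|}.
\]

Apply Lemma \ref{flux} to each pair $(\rho_{j-1},\rho_j)$ and glue the $M$ couplings. This gives $Y\sim P$ and $Y''\sim\rho_M$ with
\[
\|Y_k-Y_k''\|_s\le C\sum_je^{-c'|k-j|}\|\tau_j\|_2\qquad\text{for every }k.
\]
Each block has at most $m$ time indices. By Young's convolution inequality,
\[
\W_s(\rho_M,P)^2\le C\sum_j\ee\tau_j^2\le CH_1 .
\]
Together with \eqref{step1} and \eqref{step2}, this gives
\[
\W_s(\nu,P)\le\sqrt{2\eps^2H_2}+\sqrt{CH_1}\le\sqrt{(2\eps^2+C)(H_1+H_2)} .\qedhere
\]
\end{proof}

\begin{rem}
Apart from the smoothness and positivity of its density, the Gaussian law entered only through \eqref{step1} and \eqref{renyi}. Suppose instead that $\xi_0$ satisfies $\T_2(A_0)$ and has a smooth density $e^{-W}$ with $\nabla^2W\le\Lambda\,\mathrm{Id}$. The inequality $\T_2$ tensorizes. Semiconcavity of $W$ gives \eqref{renyi} as an upper bound, with an extra factor $\Lambda$ in the exponent. So Theorem \ref{main} holds with $c/\Lambda$ in place of $c$ and $A_0\eps^2$ in place of $2\eps^2$.
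\end{rem}

\subsection{Uniformly hyperbolic systems}

Here we obtain more, and at every noise level. Write $\Ent(g)=\ee[g\log g]-\ee g\log\ee g$.

\begin{thm}\label{lsi}
Let $(X,T,\mu)$ be uniformly hyperbolic and let $\zeta_i=0$. There is $C>0$ such that, for all $\eps>0$, all $n\ge1$ and all smooth bounded $f$ with bounded gradient,
\[
\Ent_{P_n}(f^2)\le\big(2\eps^2+Ce^{C/\eps^2}\big)\int|\nabla f|^2\,\dd P_n .
\]
Consequently $P_n$ satisfies $\T_2$ with the same constant.
\end{thm}

\begin{proof}
The last assertion is the theorem of Otto and Villani \cite{OV}. Let $\bar\mu$ be the Gibbs measure on the subshift. We use two standard properties \cite[Chapter 1]{Bow}.
\begin{enumerate}
\item[(G1)] Given the symbols outside an interval of length $M$, every admissible filling of the interval has probability at least $\kappa_M>0$.
\item[(G2)] The joint law of $\omega_{<t}$ and $\omega_{\ge t+l}$ has a density with respect to the product of its marginals, and this density differs from $1$ by at most $Ce^{-c'l}$.
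\end{enumerate}

We first factorize the entropy under $\bar\mu$, following the method of \cite{Ces}. Let the joint law of two variables $\alpha_1,\alpha_2$ have density $\psi$ with respect to the product of the marginals, with $|\psi-1|\le\delta$. For $g\ge0$ with mean one, put $g_i=\ee[g|\alpha_i]$. The entropy inequality and Pinsker's inequality give
\begin{align*}
\Ent(g_1)+\Ent(g_2)&=\ee[g\log(g_1g_2)]\le\Ent(g)+\ee[g_1g_2]-1\\
&\le\Ent(g)+\delta\|g_1-1\|_1\|g_2-1\|_1\le(1+2\delta)\Ent(g).
\end{align*}
Equivalently,
\begin{equation}\label{twoblock}
(1-2\delta)\Ent(g)\le\ee\,\Ent(g|\alpha_1)+\ee\,\Ent(g|\alpha_2).
\end{equation}

For an interval $I$, let $\mathcal E_I=\ee\,\Ent(g\,|\,\omega_{I^c})$, which increases with $I$. Fix a large $M$. Let $\Gamma(L)$ be the best constant such that $\mathcal E_I\le\Gamma(L)\sum_{j\in I}\mathcal E_{[j,j+M)}$ for all $g$ and all $|I|\le L$. Then $\Gamma(M)\le1$.

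Let $L\ge M$ and $I=[0,L')$ with $L<L'\le3L/2$. Put $l=\lfloor\sqrt L\rfloor$, and cover $I$ by $I'=[0,t+l)$ and $I''=[t,L')$, where $t=\lceil L/2\rceil+il$ and $0\le i<\lfloor\sqrt L/4\rfloor$. Both intervals have length at most $L$, and different values of $i$ give disjoint overlaps. By (G2), the conditional law of $(\omega_{I\setminus I''},\omega_{I\setminus I'})$ given $\omega_{I^c}$ is a product measure times a factor $1+O(e^{-c'l})$. So \eqref{twoblock} applies with $\delta=Ce^{-c'l}$. Averaging over $i$, we get
\[
\Gamma(\lfloor3L/2\rfloor)\le(1-Ce^{-c'l})^{-1}\big(1+\lfloor\sqrt L/4\rfloor^{-1}\big)\,\Gamma(L).
\]
The product of these factors converges when $M$ is large enough, so $\Gamma$ is bounded. For continuous $g$, (G2) shows that $\ee[g|\omega_{I^c}]\to\ee g$ uniformly as $I\uparrow\zz$. Hence
\begin{equation}\label{factor}
\Ent_{\bar\mu}(g)\le C\sum_{j\in\zz}\mathcal E_{[j,j+M)} .
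\end{equation}

Let $\Phi(\omega)\in(\rr^d)^n$ be the signal, let $\gamma_z=\gamma(\cdot-z)$, and put $G(z)=\|f\|_{L^2(\gamma_z)}$. We split the entropy of the mixture as in \cite{BGMZ,CCN}, and use the Gaussian logarithmic Sobolev inequality:
\begin{equation}\label{mix}
\Ent_{P_n}(f^2)\le2\eps^2\int|\nabla f|^2\dd P_n+\Ent_{\bar\mu}(G^2\circ\Phi).
\end{equation}
On a finite space whose atoms have mass at least $\kappa$, one has
\[
\Ent(G^2)\le\frac{\Var(G^2)}{\ee G^2}\le\frac{4\max G^2}{\ee G^2}\Var(G)\le\frac4\kappa\Var(G).
\]
Let $\omega'$ be obtained from $\omega\sim\bar\mu$ by resampling $[j,j+M)$ from its conditional law. Put $z=\Phi(\omega)$ and $v=\Phi(\omega')-z$. By (G1), for $g=G^2\circ\Phi$,
\[
\mathcal E_{[j,j+M)}\le C\,\ee\,(G(z+v)-G(z))^2 .
\]
H\"older continuity gives $|v_i|\le Ce^{-c'|i-j|}$. Hence $|v|\le C$ and $(v\cdot\nabla f)^2\le C\sum_ie^{-c'|i-j|}|\nabla_if|^2$. For $0\le t\le1$,
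\[
\gamma_{z+tv}=e^{t(1-t)|v|^2/2\eps^2}\,\gamma_z^{1-t}\gamma_{z+v}^t\le e^{|v|^2/8\eps^2}(\gamma_z+\gamma_{z+v}).
\]
By Minkowski's inequality,
\[
(G(z+v)-G(z))^2\le\int_0^1\!\!\int(v\cdot\nabla f)^2\gamma_{z+tv}\,\dd y\,\dd t\le e^{|v|^2/8\eps^2}\int(v\cdot\nabla f)^2(\gamma_z+\gamma_{z+v})\,\dd y .
\]
Both $\omega$ and $\omega'$ have law $\bar\mu$, so
\[
\mathcal E_{[j,j+M)}\le Ce^{C/\eps^2}\sum_ie^{-c'|i-j|}\int|\nabla_if|^2\dd P_n .
\]
Sum over $j$ and insert the result in \eqref{factor} and \eqref{mix}.
\end{proof}

Proposition \ref{conseq} and Markov's inequality turn both theorems into deviation bounds.

\begin{coro}\label{dev}
Let $s$ and $A=2\eps^2+C$ be as in Theorem \ref{main}. Alternatively, in the setting of Theorem \ref{lsi}, let $s=2$ and $A=2\eps^2+Ce^{C/\eps^2}$. If $K$ is $L$-Lipschitz for the norm $(\sum_i|y_i|^s)^{1/s}$, then for all $t>0$ and $n\ge1$,
\[
P_n\big(|K-\ee K|>t\big)\le2\exp\Big(-\frac{t^2}{A\,L^2\,n^{2/s-1}}\Big).
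\]
If $\eps>0$, then \eqref{var} holds for all bounded Lipschitz $K$, with $r=s/(s-1)$.
\end{coro}

When $s=2$ the bound does not depend on $n$, and no convexity is required of $K$.

\subsection{Optimality}

The next result shows that the Gaussian component, the dependence on $\eps$ and the exponential tails all matter.

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item[(a)] Consider the doubling map on $[0,1]$ with $\varphi(x)=x$. If $\eps=0$ and $|\zeta_i|\le1/8$, then $P_2$ satisfies no inequality $\T_s$ with $s>1$. If $\eps>0$ and $\zeta_i=0$, then $\T_2(A)$ for $P_2$ requires $A\ge c'e^{c'/\eps^2}$.
\item[(b)] There is a mixing system modeled by a Young tower with exponential tails, observed with $\zeta_i=0$, such that for $\eps>0$ and $2\le r\le1/(128\eps^2)$ the inequality \eqref{var} does not hold uniformly in $n$. In particular, $\T_s$ does not hold uniformly in $n$ if $1+256\eps^2\le s\le2$.
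\item[(c)] For every $q\ge2$ there is a mixing system modeled by a Young tower with $\ee h^q<\infty$, observed with $\zeta_i=0$, such that \eqref{var} does not hold uniformly in $n$ for any $\eps>0$ and any $r\in[2,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $K=\chi(2y_0-y_1)$, where $\chi$ is smooth, vanishes below $3/8$ and equals $1$ above $5/8$. The variable $2x-Tx$ is uniform on $\{0,1\}$, so $\Var(K)\ge1/8$ in both cases. In the first case $\nabla K=0$ almost surely. In the second, $\nabla K\ne0$ has probability at most $2e^{-9/(640\eps^2)}$. Now apply \eqref{var}.

(b), (c) Let $L_1=4$ and $L_{k+1}=2^{L_k}$. Put $p_k=e^{-L_k}$ in (b) and $p_k=L_k^{-q-1}$ in (c). For $k\ge1$, a tile of type $k$ has probability $p_k$ and carries a run of $L_k$ ones followed by $3L_k$ zeros. With the remaining probability, a tile has length one and carries a zero. This defines a mixing shift-invariant measure on $\{0,1\}^\zz$, modeled by a tower with the required tails. We observe the symbol at the origin.

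Let $k\to\infty$, and put $L=L_k$ and $n=\lfloor1/p_k\rfloor$. Let $S$ be the maximum of the averages of $y_i$ over the windows of length $L$ in $[0,n)$. Let $K=\chi(S)$, where now $\chi$ vanishes below $1/2$, equals $1$ above $3/4$ and is affine in between. Then $|\nabla_iK|\le4/L$.

Let $E$ be the event that no tile of type greater than $k$ meets $[0,n)$ and that the noise has average of modulus less than $1/8$ in every window. Then
\[
\pp(E^c)\le2ne^{-L/(128\eps^2)}+4n\sum_{l>k}L_lp_l .
\]
Under either set of assumptions, $n\,\pp(E^c)^{2/r}$ stays bounded. Indeed, in (b) we have $n\le e^L$ and $r+2\le1/(64\eps^2)$, while the last sum is doubly exponentially small in $L$. In (c), $n$ is polynomial in $L$ and both terms are exponentially small. In particular $\pp(E)\to1$.

A window that meets no run of type at least $k$ contains at most $L/4+L_{k-1}\le3L/8$ ones. So on $E$, a window that meets no run of type $k$ has observed average below $1/2$. If a whole run of type $k$ lies in $[0,n)$, then $S>7/8$ on $E$. Hence on $E$, the derivative $\nabla_iK$ can be nonzero only if the maximizing window contains $i$ and meets a run that sticks out of $[0,n)$. This places $i$ within $2L$ of an end of $[0,n)$. Therefore
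\[
\sum_i\|\nabla_iK\|_r^2\le\frac{16}{L^2}\Big(4L+n\,\pp(E^c)^{2/r}\Big)\longrightarrow0 .
\]

On the other hand, $np_k\to1$. No tile of type at least $k$ meets $[0,n)$ with probability at least $(1-o(1))(1-2p_k)^n$, which tends to $e^{-2}$. By the law of large numbers, the first $\lfloor n/(2\ee h)\rfloor$ tiles after the origin lie in $[0,n)$ with probability tending to one. One of them has type $k$ with probability tending to $1-e^{-1/(2\ee h)}$. So $\pp(K=0)$ and $\pp(K=1)$ are bounded away from zero, and so is $\Var(K)$. This contradicts \eqref{var}.

Finally, $1+256\eps^2\le s\le2$ implies $2\le s/(s-1)\le1/(128\eps^2)$.
\end{proof}

\begin{rem}
By (c), the polynomial inequality of \cite{Mal} has no improvement of the form \eqref{var} over the class of towers with polynomial tails. Part (b) concerns the class of all towers with exponential tails. We do not know whether H\'enon attractors in particular allow $s=2$ for small $\eps$.
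\end{rem}

\section{Applications}

Throughout this section $\eps>0$, and $s$, $r$ and $A$ are as in Corollary \ref{dev}.

\subsection{Auto-covariance function}

Fix a number $k$ of lags. Let $\mathbf Y$ be the matrix whose rows are $(y_i,\dots,y_{i+k-1})$ for $0\le i<n$. Then $\mathbf Y^{\top}\mathbf Y/n$ is the uncentered empirical auto-covariance matrix. Let $\sigma$ be the vector of the square roots of its eigenvalues, in decreasing order.

\begin{prop}
If $s=2$, then for every $1$-Lipschitz function $F$ and all $t>0$,
\[
\pp\big(|F(\sigma)-\ee F(\sigma)|>t\big)\le2e^{-nt^2/(Ak)} .
\]
\end{prop}

\begin{proof}
The vector of singular values is $1$-Lipschitz for the Frobenius norm, and each $y_i$ occurs at most $k$ times in $\mathbf Y$. So $F(\sigma)$ is $\sqrt{k/n}$-Lipschitz, and Corollary \ref{dev} applies.
\end{proof}

\subsection{Empirical measure}

Let $\widetilde{\mathcal E}_n=\frac1n\sum_{i<n}\delta_{y_i}$, and let $W_s$ be the usual Wasserstein distance of order $s$ on $\rr^d$. Fluctuations of order $n^{-1/2}$ were obtained in \cite{Mal} for $W_1$. We get the same order for $W_s$.

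\begin{prop}
Let $\varrho$ be a probability measure on $\rr^d$ with finite moment of order $s$, and let $K=W_s(\widetilde{\mathcal E}_n,\varrho)$. Then for all $t>0$,
\[
\pp\big(|K-\ee K|>t\big)\le2e^{-nt^2/A}.
\]
\end{prop}

\begin{proof}
By the triangle inequality for $W_s$, Corollary \ref{dev} applies with $L=n^{-1/s}$.
\end{proof}

Without noise this fails for every $s>1$. For the fair Bernoulli shift, with $\varrho$ its one-symbol marginal, $K=|\frac1n\sum_iy_i-\frac12|^{1/s}$ has fluctuations of order $n^{-1/(2s)}$.

\subsection{Correlation dimension}

Let $\phi$ be a Lipschitz function that vanishes on $(-\infty,-1]$. The smoothed correlation sum at scale $\delta$ is
\[
K^\phi_{n,\delta}=\frac1{n^2}\sum_{i\ne j}\phi\Big(1-\frac{|y_i-y_j|}{\delta}\Big).
\]
The variance bound of \cite{Mal} is of order $1/(n\delta^2)$. At scales below the noise level, the $L^r$ norms in \eqref{var} give a smaller bound.

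\begin{prop}
For all $\delta>0$ and $n\ge1$,
\[
\Var(K^\phi_{n,\delta})\le\frac{2A\,\Lip(\phi)^2}{n\delta^2}\Big(2\Big(\frac{2\delta}{\eps}\Big)^d+\frac rn\Big)^2 .
\]
\end{prop}

\begin{proof}
Let $N_i$ be the number of $j\ne i$ with $|y_i-y_j|\le2\delta$. Then $|\nabla_iK^\phi_{n,\delta}|\le2\Lip(\phi)N_i/(n^2\delta)$ almost everywhere. Given the signal and $y_i$, the events counted by $N_i$ are independent, and each has probability at most $b=(2\delta/\eps)^d$. Hence $\ee e^{N_i}\le e^{2nb}$. It follows that $\pp(N_i>2nb+t)\le e^{-t}$ for $t>0$, and so $\|N_i\|_r\le2nb+r$. Insert this in \eqref{var}.
\end{proof}

For fixed $\eps$ and $n\delta^d\ge1$, the variance is thus $O(\delta^{2d-2}/n)$. This gains a factor $\delta^{2d}$, and applies to H\'enon attractors at every positive noise level.

\end{document}
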